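\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\Sph}{\mathcal S}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cp}{\mathbb C\mathrm P}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\cl}{\mathrm{cl}}

\title{Small complexes that distinguish three kinds\\ of trivial homotopy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Z_\Sph(X,Y)$, $Z_\M(X,Y)$ and $Z_\Sigma(X,Y)$ consist of the classes in $[X,Y]$ that are not detected by spheres, by Moore spaces and by suspensions, respectively. Arkowitz and Strom proved that
\[
Z_\Sigma(X,Y)\subsetneq Z_\M(X,Y)\subsetneq Z_\Sph(X,Y)
\]
can occur for finite complexes, even with $X=Y$. Both parts of their proof depend on the Cohen--Moore--Neisendorfer theorem. We give a short proof using two maps to $S^3$. The first inclusion is strict because the equations $3c_{j+1}-c_j=1$ can be solved in integers for finitely many $j$ at a time, but not for all $j\in\ZZ$. The second is strict by a few lines with the EHP sequence. The resulting complex has dimension three, the least possible. We also obtain examples of arbitrarily high connectivity.

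\medskip\noindent
\textbf{AMS Classification}\quad 55Q05; 55Q40, 55M30\\
\textbf{Keywords}\quad Trivial homotopy class, phantom map, mapping torus
\end{abstract}

\section{Introduction}

One can test a map $f:X\to Y$ against a collection of spaces $\F$ by composing it with all maps $h:K\to X$, $K\in\F$. If every $f\circ h$ is null, $f$ is called \emph{$\F$-trivial}, and the set of such classes is written $Z_\F(X,Y)$. Three natural choices for $\F$ are the spheres $\Sph$, the Moore spaces $\M$ and the suspensions $\Sigma$. Arkowitz and Strom \cite[Sec.~4]{AS} showed that the three tests differ already on finite complexes: \emph{there are finite complexes $X$ and $Y$ with}
\begin{equation}\label{eq:main}
Z_\Sigma(X,Y)\subsetneq Z_\M(X,Y)\subsetneq Z_\Sph(X,Y),
\end{equation}
\emph{and one can take $X=Y$.} Our purpose is to give a simpler proof of this theorem.

The difficulty is that a map of finite complexes must be shown to vanish on infinitely many unknown homotopy groups. In \cite{AS}, following an example of F.~Cohen, this is done for both inclusions with the exponent theorem of Cohen, Moore and Neisendorfer \cite{CMN}. That argument also uses the H-structure on localized spheres, a lemma on essential maps into Moore spaces, and a theorem of McGibbon on $\cp^m$. Later work such as \cite{Ma} deals with the nilpotency questions of \cite{AMS,AS}, and we know of no other proof of \eqref{eq:main}.

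Our main point is that the first inclusion needs no information about higher homotopy groups. A finite complex carries no essential phantom map, but its universal cover may, and that cover may be a suspension. The complex we use is a variant of \cite[Ex.~4.35]{Ha}, and the phantom map is the classical one defined on a telescope of spheres (compare \cite[Sec.~3.F]{Ha}). For the second inclusion we work at the prime $2$, where the bound of James \cite{Ja} suffices and can be proved on the spot.

The paper is arranged as follows. Sections 2 and 3 treat one inclusion each, and Theorem~\ref{thm:main} combines them to complete the proof. The inputs, apart from covering spaces, are Hopf's classification theorem, Serre's finiteness theorem and the EHP sequence. The examples of \cite{AS} have the further features of being highly connected and stably essential, and the rest of Section 4 recovers these. The odd-primary criterion \cite[Thm.~4.2]{AS} by which those examples were verified is bypassed here, not reproved. Section 5 records the other general result of \cite{AS}, the nilpotency bound, whose proof was already elementary. Section 6 poses two problems.

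We end the introduction with our conventions. Spaces are based CW complexes, $X$ and $Y$ are connected, and $\equiv$ denotes homotopy equivalence. We write $[d]$ for the self-map of degree $d$ of a sphere. As in \cite{AS},
\[
\Sph=\{S^n\mid n\geq1\},\qquad \M=\{M(\ZZ/m,n)\mid m\geq0,\ n\geq1\},
\]
where $M(\ZZ,n)=S^n$ and $M(\ZZ/m,n)=S^n\cup_{[m]}e^{n+1}$ for $m>0$. For $m\geq2$ the space $M(\ZZ/m,1)$ is not a suspension. However, our examples have torsion-free fundamental groups, so any map from $M(\ZZ/m,1)$ to one of them factors through $S^2$. Thus $Z_\Sigma\subseteq Z_\M\subseteq Z_\Sph$ holds for them, and it makes no difference whether these spaces are admitted to $\M$.

\section{Separating $Z_\Sigma$ from $Z_\M$}

Let $t$ generate $\pi_1(S^1\vee S^2)$ and let $\iota\in\pi_2(S^1\vee S^2)$ be the inclusion. Set
\[
T=(S^1\vee S^2)\cup_{3t\cdot\iota-\iota}e^3,
\]
the based mapping torus of $[3]:S^2\to S^2$. Let $q:T\to S^3$ collapse the $2$-skeleton.

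\begin{prop}\label{prop:torus}
The map $q$ is $\M$-trivial but not $\Sigma$-trivial.
\end{prop}

\begin{proof}
Let $p:\widetilde T\to T$ be the universal cover. The complex $\widetilde T$ consists of a line, a $2$-sphere $\sigma_j$ at each integer $j$, and $3$-cells $e_j$ with $\partial e_j=3\sigma_{j+1}-\sigma_j$. Collapsing the line leaves the mapping cone of a map between wedges of $2$-spheres. Such a map is determined by its effect on $H_2$, so it desuspends. Hence $\widetilde T$ has the homotopy type of a suspension.

The map $qp$ pulls the generator of $H^3(S^3;\ZZ)$ back to the class of the cocycle $u$ with $u(e_j)=1$ for all $j$. The coboundary of a cochain $\sigma_j\mapsto c_j$ agrees with $u$ on $e_j$ exactly when
\begin{equation}\label{eq:rec}
3c_{j+1}-c_j=1 .
\end{equation}
This can be rewritten as $2c_j-1=3(2c_{j+1}-1)$. If integers $c_j$ satisfied it for all $j$, the odd integer $2c_0-1$ would be divisible by every power of $3$. So $u$ is not a coboundary, $qp$ is essential, and $q$ is not $\Sigma$-trivial.

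On the other hand, for any $N$ we can solve \eqref{eq:rec} for all $j<N$ by putting $c_N=0$ and $c_j=3c_{j+1}-1$. So $u$ is a coboundary on every finite subcomplex $L\subset\widetilde T$. Hopf's theorem \cite[Chap.~V]{Wh} gives $[L,S^3]\cong H^3(L;\ZZ)$ because $\dim L\leq3$, and therefore $qp|_L=0$.

Now let $h:K\to T$ with $K\in\M$. If $K=S^1$, then $qh=0$. Otherwise $\pi_1(K)$ is finite, and since $\pi_1(T)=\ZZ$, the map $h$ lifts to $\widetilde T$. By compactness the lift lands in a finite subcomplex, so again $qh=0$.
\end{proof}

\section{Separating $Z_\M$ from $Z_\Sph$}

We use the EHP sequence in the following form \cite{Ja}, \cite[Chaps.~II and IV]{To}. For $j\geq1$ the suspension and the James--Hopf invariant form a sequence
\[
\pi_k(S^j)\xrightarrow{\ E\ }\pi_{k+1}(S^{j+1})\xrightarrow{\ H\ }\pi_{k+1}(S^{2j+1})
\]
which is exact after tensoring with $\ZZ_{(2)}$. Moreover $H$ is natural: for $\rho:S^j\to S^j$ we have $H(\Sigma\rho\circ x)=\Sigma(\rho\wedge\rho)\circ H(x)$.

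The next lemma is a form of James's exponent theorem \cite{Ja}. Applying naturality to $\rho=[-1]$ is the standard idea in its proof; see \cite[Chap.~5]{Ne}. Only $n=3$ is needed for \eqref{eq:main}.

\begin{lem}\label{lem:james}
If $n$ is odd and $k\neq n$, then $[2^{n-1}]$ induces zero on $\pi_k(S^n)\otimes\ZZ_{(2)}$.
\end{lem}

\begin{proof}
Tensor all homotopy groups with $\ZZ_{(2)}$, and define an endomorphism $D$ of each $\pi_k(S^j)$ by $Dx=x-[-1]\circ x$. It commutes with $E$. We claim that $D^{j-1}=0$ on $\pi_k(S^j)$ for $k\neq j$. For $j=1$ these groups vanish. For $x\in\pi_{k+1}(S^{j+1})$, naturality gives $H(Dx)=0$, because $[-1]\wedge[-1]$ has degree $1$. So $Dx=Ey$ for some $y$, and $D^jx=ED^{j-1}y=0$ by induction.

It remains to see that $Dx=[2]\circ x$ on $S^n$ for $n$ odd. On the group $S^3$ both sides equal $2x$. In general, define $\mu:S^n\times S^n\to S^n$ by $\mu(v,w)=2\langle v,w\rangle w-v$. This is the identity on the diagonal and has degree $(-1)^n=-1$ on the first factor. If $s$ is its degree on the second factor, then $x=\mu_*(x,x)=[-1]\circ x+[s]\circ x$ for all $x$. Taking $x$ to be the identity shows $s=2$.
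\end{proof}

For odd $n\geq3$, let $P_n=M(\ZZ/2^n,n-1)$, let $c:P_n\to S^n$ collapse the bottom cell, and put $l_n=[2^{n-1}]\circ c$. For example, $l_3$ is the composite
\[
S^2\cup_{[8]}e^3\xrightarrow{\ c\ }S^3\xrightarrow{\ [4]\ }S^3 .
\]

\begin{prop}\label{prop:moore}
The map $l_n$ is $\Sph$-trivial and stably essential. In particular, it is not $\M$-trivial.
\end{prop}

\begin{proof}
The space $P_n$ is simply connected and its reduced homology is a finite $2$-group. By Serre's theorem \cite{Se}, its homotopy groups are finite $2$-groups. So $c_*$ is zero in degree $n$, and in the other degrees its image is killed by $[2^{n-1}]$, by Lemma~\ref{lem:james}. Thus $l_n$ is $\Sph$-trivial. It is stably essential because it pulls the generator of $H^n(S^n;\ZZ)$ back to $2^{n-1}\neq0$ in $H^n(P_n;\ZZ)=\ZZ/2^n$. Since $P_n\in\M$, the identity of $P_n$ detects it.
\end{proof}

\section{Both inclusions at once}

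\subsection{The three-dimensional example}

We can now prove the theorem of Arkowitz and Strom.

\begin{thrm}\label{thm:main}
Let $X$ be the finite complex $T\vee P_3\vee S^3$. Then
\[
Z_\Sigma(X,Y)\subsetneq Z_\M(X,Y)\subsetneq Z_\Sph(X,Y)
\]
both for $Y=S^3$ and for $Y=X$.
\end{thrm}

\begin{proof}
Composing an $\F$-trivial map with any map, on either side, gives an $\F$-trivial map. Hence, if $V$ is a retract of $X$ and $W$ is a retract of $Y$, a map $V\to W$ is $\F$-trivial if and only if $X\to V\to W\to Y$ is. Apply this to $q:T\to S^3$ and $l_3:P_3\to S^3$, using Propositions~\ref{prop:torus} and~\ref{prop:moore}.
\end{proof}

\begin{rem}
No $X$ of dimension at most $2$ satisfies \eqref{eq:main}. The universal cover of such an $X$ is equivalent to a wedge of $2$-spheres. An $\Sph$-trivial map out of $X$ therefore vanishes on that cover, and so on every simply connected space mapping to $X$. Every suspension is equivalent to a wedge of circles and a simply connected space, so $Z_\Sigma(X,Y)=Z_\Sph(X,Y)$.
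\end{rem}

\subsection{Highly connected examples}

This subsection is not needed for \eqref{eq:main}. To make the examples highly connected we replace $T$ by the stunted projective spaces of \cite{AS}, taken now at the prime $2$ and mapped directly to a sphere. The K-theory calculation below proves the case we need of the divisibility result that \cite[Lem.~4.3]{AS} quotes from McGibbon. Compare also \cite{NS}.

Fix an odd $n\geq5$, and put $d=2^{n-1}$ and $m=2d^2$. Consider the cofiber sequence
\[
A_n=\Sigma^{n-3}(\cp^m/\cp^1)\xrightarrow{\ \delta\ }S^n\longrightarrow\Sigma^{n-2}\cp^m .
\]
The finite complex $A_n$ is a double suspension whose positive-dimensional cells have dimension greater than $n$. Since $\pi_k(S^n)$ is finite for $k>n$ \cite{Se}, the abelian group $[A_n,S^n]$ is finite. Let $b$ be the odd part of the order of $\delta$. As $\delta$ is a suspension, $g=[b]\circ\delta$ equals $b\delta$ and has order a power of $2$. Set $f_n=[d^2]\circ g$.

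\begin{prop}\label{prop:cp}
The map $f_n:A_n\to S^n$ is $\M$-trivial and stably essential. In particular, it is not $\Sigma$-trivial.
\end{prop}

\begin{proof}
Let $h:K\to A_n$ with $K\in\M$. Since $A_n$ is $n$-connected, we may assume that $K$ is $S^{k+1}$ or $S^k\cup e^{k+1}$ with $k\geq n$. The $p$-localization of the abelian group $[K,S^n]$ is $[K,S^n_{(p)}]$, and likewise for $A_n$ \cite{HMR}. So it suffices to show $f_nh=0$ after localizing $S^n$ at each prime. At an odd prime $g$ becomes null. At $2$, the map $[d]g$ is $\Sph$-trivial by Lemma~\ref{lem:james}, since $\pi_n(A_n)=0$. Hence $[d]gh$ factors through $S^{k+1}$, and the lemma shows that the second factor $[d]$ kills it.

Suppose that $f_n=[bd^2]\circ\delta$ is stably null. Then there is a stable map $\cp^m\to S^2$ of degree $bd^2$ on $\cp^1$. It pulls the Bott class back to an element $\xi\in K(\cp^m)$ with $\mathrm{ch}\,\xi=bd^2x$, where $x$ generates $H^2(\cp^m;\ZZ)$. Now $K(\cp^m)=\ZZ[y]/(y^{m+1})$ with $\mathrm{ch}\,y=e^x-1$ \cite[Sec.~7]{Ad}, so $\xi=bd^2\log(1+y)$. The coefficient of $y^m$ is $\pm bd^2/m=\pm b/2$, which is not an integer. So $f_n$ is stably essential, and the identity of the suspension $A_n$ detects it.
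\end{proof}

The proof of Theorem~\ref{thm:main}, applied to $f_n$ and $l_n$, gives the following.

\begin{thrm}
For odd $n\geq5$, the finite $(n-2)$-connected suspension $X=A_n\vee P_n\vee S^n$ satisfies \eqref{eq:main} both for $Y=S^n$ and for $Y=X$. Each of the two differences contains a stably essential class.
\end{thrm}

\section{The nilpotency bound}

For completeness we include \cite[Thm.~3.3]{AS}. Its proof is the familiar ghost lemma (compare \cite{AMS,Ch}). We only condense it and claim no new idea.

Call a sequence of mapping cones $X_{i+1}=X_i\cup CL_i$, $0\leq i<m$, an \emph{$\F$-chain of length $m$} if each $L_i$ is a wedge of members of $\F$. Up to homotopy equivalence of the ends, $\kl_\F(X)$ is the least length of a chain from $X$ to $*$, and $\cl_\F(X)$ is the least length of one from $*$ to $X$. Let $t_\F(X)$ be the least $m\geq0$ for which all composites of $m$ elements of $Z_\F(X,X)$ are null.

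\begin{thrm}
For all $\F$ and $X$ we have $t_\F(X)\leq\kl_\F(X)$. When $\Sigma\F\subseteq\F$, we also have $\kl_\F(X)\leq\cl_\F(X)$.
\end{thrm}

\begin{proof}
Take a chain from $X$ to $*$. If $v:X_i\to X$ is any map and $g\in Z_\F(X,X)$, then $gv$ is null on $L_i$ and so extends over $X_{i+1}$. Starting from $X_0\equiv X$, we see that a composite of $m$ such maps $g$ extends over $X_m\equiv*$, and so is null.

Given a chain from $*$ to $X$, the cofiber sequences
\[
\Sigma L_i= X_{i+1}/X_i\longrightarrow X_m/X_i\longrightarrow X_m/X_{i+1}
\]
provide a chain of the same length from $X_m/X_0\equiv X$ to $*$.
\end{proof}

Collapsing successive skeleta in the same way shows that $t_\F(X)\leq\kl_\F(X)\leq\dim X$ for $\F=\Sph$, $\M$ and $\Sigma$.

\section{Problems}

Two questions are left open by these constructions.

\begin{enumerate}
\item Proposition~\ref{prop:torus} depends on an infinite fundamental group, and the complexes $A_n$ are large. What is the least dimension of a simply connected finite $X$ with $Z_\Sigma(X,Y)\neq Z_\M(X,Y)$ for some finite $Y$?
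\item Can one construct an essential $\Sph$-trivial map from a simply connected member of $\M$ to a finite complex by an argument like that of Section 2, with no exponent bound at all?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Ad} J.~F. Adams, \emph{Vector fields on spheres}, Ann. of Math. 75 (1962) 603--632.

\bibitem{AMS} M. Arkowitz, K. Maruyama, D. Stanley, \emph{The semigroup of self-homotopy classes which induce zero on homotopy groups}, Kyushu J. Math. 56 (2002) 89--107.

\bibitem{AS} M. Arkowitz, J. Strom, \emph{Homotopy classes that are trivial mod $\F$}, Algebr. Geom. Topol. 1 (2001) 381--409.

\bibitem{Ch} J.~D. Christensen, \emph{Ideals in triangulated categories: phantoms, ghosts and skeleta}, Adv. Math. 136 (1998) 284--339.

\bibitem{CMN} F.~R. Cohen, J.~C. Moore, J.~A. Neisendorfer, \emph{The double suspension and exponents of the homotopy groups of spheres}, Ann. of Math. 110 (1979) 549--565.

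\bibitem{Ha} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press (2002).

\bibitem{HMR} P. Hilton, G. Mislin, J. Roitberg, \emph{Localization of Nilpotent Groups and Spaces}, North-Holland (1975).

\bibitem{Ja} I.~M. James, \emph{On the suspension sequence}, Ann. of Math. 65 (1957) 74--107.

\bibitem{Ma} K. Maruyama, \emph{Determination of the multiplicative nilpotency of self-homotopy sets}, Geom. Topol. Monogr. 10 (2007) 281--292.

\bibitem{Ne} J.~A. Neisendorfer, \emph{Algebraic Methods in Unstable Homotopy Theory}, Cambridge University Press (2010).

\bibitem{NS} J.~A. Neisendorfer, P.~S. Selick, \emph{Some examples of spaces with or without exponents}, in: Current Trends in Algebraic Topology, CMS Conf. Proc. 2 (1982) 343--357.

\bibitem{Se} J.-P. Serre, \emph{Groupes d'homotopie et classes de groupes ab\'eliens}, Ann. of Math. 58 (1953) 258--294.

\bibitem{To} H. Toda, \emph{Composition Methods in Homotopy Groups of Spheres}, Ann. of Math. Studies 49, Princeton University Press (1962).

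\bibitem{Wh} G.~W. Whitehead, \emph{Elements of Homotopy Theory}, Graduate Texts in Math. 61, Springer (1978).

\end{thebibliography}

\end{document}
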